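# Unique Normal Form and Multiple Scales for Systems of ODE's with Several Resonances

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Poincaré–Dulac normal form is reduced further by means of the Lie algebra of symmetries of its linear part. If the linear part has an invariant monomial ξ, a generic system loses all higher resonant terms divisible by ξ, apart from one constant. The result is a unique normal form when no resonance has lower degree than ξ. We also give an explicit unique normal form for a generic system of any number of oscillators with distinct frequencies, whatever their resonances. As a consequence, the failure of the method of multiple scales cannot be repaired by any choice of resonant corrections.

## 1.

A normal form classifies vector fields near a critical point only if its coefficients cannot be changed any further. Kodama [1] wrote the Poincaré–Dulac normal form [2] of a system with distinct eigenvalues as a series of invariant functions times linear symmetries (see also [3,4]). He computed the Lie algebra of these terms, and concluded from its non-commutativity that the method of multiple scales fails in general. The coefficients of his series still change under the transformations generated by that same algebra. Our purpose is to find which of them can be removed, and to show that the rest are complete invariants.

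Unique normal forms are known to exist abstractly [5,6], and Gaeta [7] used the symmetry algebra to organize the reduction. Explicit forms are known for one basic invariant [8], for the Hopf-zero point [9], and for multiple Hopf points of a special Eulerian type [10]. The closest result is that of Gazor, Hamzi and Shoghi [11], who treat two oscillators with irrational frequency ratio, including degenerate cubic parts. We know of no explicit unique normal form for general systems of three or more oscillators, or for the 1:2 resonance.

Theorem 3 gives a reduction for every semi-simple linear part with a non-constant polynomial invariant, together with a criterion for uniqueness. Theorem 7 gives the unique normal form in the harder case of three-wave resonances. Together they classify the generic systems with any real linear part whose eigenvalues are distinct and lie on the imaginary axis. Theorem 8 is the application to multiple scales. All statements concern formal power series.

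## 2.

We consider the system
$$\frac{dx}{dt}=F(x)=Ax+F^{(2)}(x)+\cdots,\qquad x\in\mathbb C^N,\tag{1}$$
with $A=\operatorname{diag}(\lambda_1,\dots,\lambda_N)$, and write $X_F$ and $X_A$ for the vector fields of the system and of its linear part. A field has *degree* $k$ if its components are homogeneous polynomials of degree $k+1$. Let $\mathfrak g_k$ be the space of fields of degree $k$ commuting with $X_A$, and put $\mathfrak g=\prod_{k\ge0}\mathfrak g_k$ and $\mathfrak n=\prod_{k\ge1}\mathfrak g_k$.

**Theorem** (Poincaré–Dulac [2]). *A formal near-identity transformation takes $X_F$ to $X_A+Y$ with $Y=Y_1+Y_2+\cdots\in\mathfrak n$.*

The coefficients of $Y$ can be taken to be polynomials in those of $F$, with $Y=X_F-X_A$ if (1) is already in normal form. A property is *generic* if it holds outside countably many proper algebraic subsets, each defined by finitely many coefficients. A generic property of $Y$ is thus generic for $F$, and it holds for almost all real systems when $A$ is real in some basis. Below, "conjugate" refers to near-identity transformations.

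**Proposition 1.** *The fields $X_A+Y$ and $X_A+Y'$, with $Y,Y'\in\mathfrak n$, are conjugate if and only if $Y'=e^{\operatorname{ad}Z}Y$ for some $Z\in\mathfrak n$. Also, $e^{\operatorname{ad}Z}Y=Y$ if and only if $[Z,Y]=0$.*

*Proof.* A near-identity map is the time-one map of a formal field $Z$ without constant or linear part. Suppose that $Z$ first has a non-resonant part $Z'$ in degree $k$. Then $e^{\operatorname{ad}Z}(X_A+Y)$ has the non-resonant part $[Z',X_A]\neq0$ in that degree. For the second statement, $e^{\operatorname{ad}Z}-1$ is $\operatorname{ad}Z$ times an invertible operator. ∎

Put $D_b=\sum b_ix_i\partial_i$ and $E=\sum x_i\partial_i$. The algebra $\mathfrak g$ is spanned by the fields $x^mD_b$ with $\sum m_i\lambda_i=0$. Here either $m\ge0$ and $b$ is arbitrary, or one entry $m_i$ is $-1$, the others are non-negative, and $b$ is a multiple of the unit vector $e_i$. In this basis the commutator of [1] reads
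$$[x^\mu D_a,\,x^mD_b]=x^{m+\mu}\big(\langle m,a\rangle D_b-\langle\mu,b\rangle D_a\big).\tag{2}$$

## 3.

Let $\xi=x^\mu$ be an invariant monomial of $X_A$, of degree $\kappa\ge1$. Such a monomial exists exactly when $\mathfrak g$ is infinite dimensional [4]. Repeated eigenvalues are allowed in this section.

For $W\in\mathfrak g_{k+\kappa}$, define $W/\xi\in\mathfrak g_k$ by dropping from each component the monomials not divisible by $\xi$, and dividing the others by $\xi$. Let $\mathcal C\subset\mathfrak n$ be the space of fields
$$Y=Y_1+\cdots+Y_\kappa+c\,\xi^2E+\sum_{k>\kappa}W_k,\qquad c\in\mathbb C,\quad W_k\in\mathfrak g_k,\quad W_k/\xi=0.\tag{3}$$

For $Z\in\mathfrak g_\kappa$, let $\xi D_b$ be its part with exponent $\mu$, and put $\tau(Z)=\langle\mu,b\rangle$. Given $P\in\mathfrak g_\kappa$, we define endomorphisms $T_k$ of $\mathfrak g_k$, $k\geq1$, by
$$T_kZ=[P,Z]/\xi\quad(k\ne\kappa),\qquad T_\kappa(Z+c\,\xi E)=[P,Z]/\xi+c\,\xi E\quad(\tau(Z)=0).$$
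We call $P$ *regular* if $\tau(P)\neq0$ and every $T_k$ is invertible.

**Proposition 2.** *For generic $a$, the field $\xi D_a$ is regular. Hence a generic $P\in\mathfrak g_\kappa$ is regular.*

*Proof.* Take $P=\xi D_a$. By (2), $T_k$ preserves each exponent $m$, and there are three cases.

- If $m\ge0$ and $m\ne\mu$, it acts by $b\mapsto\langle m,a\rangle b-\langle\mu,b\rangle a$. The determinant is $\langle m,a\rangle^{N-1}\langle m-\mu,a\rangle$.
- If $m_i=-1$, the components of (2) other than the $i$th are dropped. It acts by the scalar $\langle m-\mu_ie_i,a\rangle$.
- If $m=\mu$, it is multiplication by $\langle\mu,a\rangle$ on $\ker\tau$ and the identity on $\xi E$.

None of these linear forms in $a$ vanishes identically. The second statement follows because $\det T_k$ is a polynomial in $P$. ∎

**Theorem 3.** (i) *A generic system* (1) *is conjugate to $X_A+Y$ with $Y$ of the form* (3).

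(ii) *If $Y\in\mathfrak n$ begins with a regular term $Y_\kappa$, it is conjugate to exactly one field of the form* (3). *The elements of $\mathfrak n$ commuting with $Y$ are its constant multiples. This case is generic whenever $\mathfrak g_k=0$ for $0<k<\kappa$.*

*Proof.* We begin with (ii). A generator $Z\in\mathfrak g_k$ changes $Y$ by $-[Y_\kappa,Z]$ in degree $k+\kappa$, and leaves the lower degrees alone. Since $T_k$ is onto, we reach (3) by taking $k=1,2,\dots$ in turn.

Now let $Y'=e^{\operatorname{ad}Z}Y$ with $Y,Y'\in\mathcal C$. Composition with $e^{t\operatorname{ad}Y}$, which fixes $Y$, adds $tY_\kappa$ to $Z_\kappa$. So we may assume $\tau(Z_\kappa)=0$. If $Z\ne0$, its lowest term $Z_k$ satisfies
$$[Y_\kappa,Z_k]=Y_{k+\kappa}-Y'_{k+\kappa}.$$
Division by $\xi$ gives $T_kZ_k=0$ if $k\neq\kappa$, and $T_\kappa(Z_\kappa+(c'-c)\xi E)=0$ if $k=\kappa$. Both are impossible. Thus the original $Z$ was a multiple of $Y$, and $Y'=Y$.

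For (i), fix $n$ and truncate all fields above degree $n$. Then $(Z,Y)\mapsto e^{\operatorname{ad}Z}Y$ is a polynomial map from $\mathfrak n\times\mathcal C$ to $\mathfrak n$. Its differential at $(0,\xi D_a)$ is $(Z,W)\mapsto[Z,\xi D_a]+W$, which is onto by Proposition 2. So its image contains a non-empty Zariski open set.

For generic $Y$, the equations $e^{\operatorname{ad}Z}Y\in\mathcal C$ can therefore be solved through each finite degree. They are polynomial equations in the countably many coefficients of $Z$, and they generate a proper ideal. A maximal ideal containing it has a residue field of countable dimension over $\mathbb C$. That field must be $\mathbb C$, because $\mathbb C(t)$ has uncountable dimension (Lang's Nullstellensatz [12]). Hence all the equations have a common solution. ∎

**Remarks.** a) Through degree $n\ge2\kappa$, the Poincaré–Dulac form has $\sum_{k\le n}\dim\mathfrak g_k$ coefficients, while (3) has
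$$\dim\mathfrak g_{n-\kappa+1}+\cdots+\dim\mathfrak g_n+1 .$$
Generators in $\mathfrak g_k$ act trivially on the terms of degree at most $k$. So no normal form for generic systems can have fewer than $\max_{k\le n}\dim\mathfrak g_k$ coefficients. The order of growth in (i) is therefore optimal for every $A$.

b) The condition $\mathfrak g_k=0$ for $0<k<\kappa$ can be met by a suitable $\xi$ in each of these cases:

- the symmetries are generated by linear ones over the polynomial invariants;
- zero is an eigenvalue;
- there is a pair of eigenvalues $\pm\lambda$ and no quadratic resonant term, as in the semi-simple 1:1 and 1:3 resonances.

c) The triviality of the nonlinear centralizer of a generic normal form was shown for a special class of linear parts by Kruff, Walcher and Zhang [13].

As an example, take $M$ real oscillators with rationally independent frequencies, and $\xi=|z_1|^2$. The unique normal form is
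$$\frac{dz_j}{dt}=z_j\Big(i\omega_j+\sum_{k=1}^Ma_{jk}|z_k|^2+c|z_1|^4+g_j(|z_2|^2,\dots,|z_M|^2)\Big),\tag{4}$$
where $c$ is real and the $g_j$ are complex series of order at least two. Here $T_k$ is triangular with respect to the power of $|z_1|^2$, and its diagonal blocks are those in Proposition 2. With $\rho_j=\operatorname{Re}a_{j1}$ and $m\in\mathbb Z^M_{\ge0}$, regularity therefore means
$$\sum m_j\rho_j\neq0\quad(m\ne0),\qquad \sum m_j\rho_j\ne\rho_1\quad(m\neq e_1).$$
The case $M=2$ belongs to the classification in [11].

## 4.

A three-wave resonance $\omega_i+\omega_j=\omega_k$ produces quadratic resonant terms. These precede every invariant, so Theorem 3(ii) no longer describes the generic system. We shall instead order the terms by their vanishing along the plane of the fastest mode. In this section and the next we assume:

**(H)** *The eigenvalues are distinct and non-zero, and they include a pair $\pm\lambda$ of maximal modulus.*

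Let $u,v$ be the coordinates belonging to $\lambda,-\lambda$, and put $\xi=uv$. The other coordinates are called *transverse*. By (H), no transverse eigenvalue lies in $\mathbb Z\lambda$, and no two of them differ by $k\lambda$ with $k\in\mathbb Z$, $|k|\ge2$. The transverse coordinates therefore split into disjoint pairs $(p_j,q_j)$, $j=1,\dots,s$, and unpaired coordinates $r_i$. A pair is defined by the condition that the eigenvalue of $p_j$ exceeds that of $q_j$ by $\lambda$. We fix an order of the pairs, and allow $s=0$.

**Definition.** *Admissible* monomials are defined by recursion on $s$. For $s=0$ they are the monomials not divisible by $\xi$. For $s\ge1$, write a monomial as $u^mv^np_1^kq_1^l\,w$, with $w$ a monomial in the remaining transverse coordinates.

(a) If $l=0$, $k$ is even and $k\le2n$, it is admissible when $u^mv^{n-k/2}w$ is admissible for the pairs $2,\dots,s$.

(b) Otherwise it is admissible when $ml=0$ and, in addition, $k$ is even or $k>2n$.

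Let $S$ be the polynomial ring in all the coordinates, and $C\subset S$ the span of the admissible monomials. Put
$$Q_j=uq_j\partial_{p_j}+vp_j\partial_{q_j},\qquad h_j=vp_j^2-uq_j^2 .$$
Let $K_j$ be the subring generated by $u$, $v$, the $r_i$, $h_1,\dots,h_j$, and the pairs with index greater than $j$. Thus $K_0=S$.

**Lemma 4.** *The kernel of $Q_j$ on $K_{j-1}$ is $K_j$, and*
$$S=Q_1K_0\oplus Q_2K_1\oplus\cdots\oplus Q_sK_{s-1}\oplus\xi K_s\oplus C.\tag{5}$$

*Proof.* We use induction on $s$, the case $s=0$ being clear. Drop the index of the first pair, and let $S_1$ be the polynomial ring in the coordinates other than $p,q$. The operator $Q_1$ is $S_1$-linear, and
$$Q_1(u^mv^np^kq^l)=k\,u^{m+1}v^np^{k-1}q^{l+1}+l\,u^mv^{n+1}p^{k+1}q^{l-1}.$$
Call two monomials neighbours if one arises from the other by replacing a factor $uq^2$ by $vp^2$. This divides the monomials into finite strings. The image $Q_1S$ is spanned by three kinds of elements:

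1. a binomial with non-zero coefficients for each two neighbours;
2. the monomials divisible by $v$ and of degree one in $p$;
3. the monomials divisible by $u$ and of degree one in $q$.

So $S/Q_1S$ has one basis vector for each string containing no monomial of kind 2 or 3. Represent a string by its unique member $u^mv^np^kq^lw$ not divisible by $uq^2$. The string avoids kind 3 exactly when $ml=0$. It avoids kind 2 exactly when $k$ is even or $k>2n$. The basis thus consists of the admissible monomials of case (b), together with all the monomials of case (a). The latter span $\bigoplus_{e\ge0}(vp^2)^eS_1$.

Over $\mathbb C(u,v)(\sqrt\xi)$, the field $Q_1$ is diagonal in two linear forms in $p,q$, with eigenvalues $\pm\sqrt\xi$. The product of these forms is proportional to $h_1$. Hence the kernel of $Q_1$ meets its image trivially, and consists of the sums $\sum f_eh_1^e$ with $f_e$ independent of $p,q$. If such a sum is a polynomial, then $v^ef_e$ and $u^ef_e$ are polynomials, and so is $f_e$. The kernel in $S$ is therefore $K_1=\bigoplus_e h_1^eS_1$.

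All monomials of $h_1^e$ lie in the string of $(vp^2)^e$, and $h_1^e\notin Q_1S$. It follows that
$$h_1^ef\equiv\gamma_e(vp^2)^ef\pmod{Q_1S},\qquad f\in S_1,\tag{6}$$
with a constant $\gamma_e\ne0$. Now apply the induction hypothesis to $S_1$ in each summand $(vp^2)^eS_1$. By (6), we may replace $(vp^2)^e$ by $h_1^e$ in front of every term of the decomposition except the admissible one. This gives (5). The statement on the kernels for $j\ge2$ follows from the induction hypothesis and $K_1=\bigoplus_eh_1^eS_1$. ∎

The lemma computes the cokernel of a Hamiltonian derivation depending on parameters; see [14] for the use of such cokernels in the plane. To pass to vector fields, we split the components of each pair into an Euler part and a Hamiltonian part, as in [15]. Put
$$E_j=p_j\partial_{p_j}+q_j\partial_{q_j},\qquad J_j\chi=\chi_{q_j}\partial_{p_j}-\chi_{p_j}\partial_{q_j}.$$
Every field can be written uniquely as
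$$Z=\varphi_u\partial_u+\varphi_v\partial_v+\sum_i\varphi_i\partial_{r_i}+\sum_j(\psi_jE_j+J_j\chi_j),\tag{7}$$
where $\chi_j$ vanishes on $p_j=q_j=0$. Indeed, $\psi_j$ is determined by the divergence in $p_j,q_j$. We call the functions in (7) the *potentials* of $Z$. The field is *admissible* if its potentials contain only admissible monomials.

## 5.

Give weight one to the transverse coordinates and weight zero to $u,v$. Let $\mathfrak g^{(d)}$ be the part of $\mathfrak g$ of weight $d$. Since no transverse eigenvalue lies in $\mathbb Z\lambda$, we have $\mathfrak g^{(-1)}=0$. Since the eigenvalues are distinct, $\mathfrak g^{(d)}\subset\mathfrak n$ for $d\ge1$.

Put $U_j=uq_j\partial_{p_j}$ and $V_j=vp_j\partial_{q_j}$. The space $\mathfrak g^{(0)}$ is spanned over $\mathbb C[[\xi]]$ by the $U_j$, the $V_j$ and the diagonal fields. Hence the weight zero part of any $Y\in\mathfrak n$ is
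$$Y^{(0)}=Q+\xi D_b+\cdots,\qquad Q=\sum_j(\alpha_jU_j+\beta_jV_j).$$
Let $a$ be obtained from $b$ by replacing $b_{p_j}$ and $b_{q_j}$ by their mean, and put $\sigma=a_u+a_v$. The numbers $\alpha,\beta,a$ depend only on the terms of $F$ up to the cubic ones.

**Proposition 5.** *Suppose that $\sigma\ne0$ and all $\alpha_j\beta_j\ne0$. By generators in $\mathfrak n\cap\mathfrak g^{(0)}$, the field $Y^{(0)}$ is conjugate to exactly one field of the form*
$$Q+\xi D_a+c\,\xi^2u\partial_u,\qquad a_{p_j}=a_{q_j}.\tag{8}$$
*The elements of $\mathfrak n\cap\mathfrak g^{(0)}$ commuting with it are its constant multiples.*

*Proof.* Let $\mathfrak s_j$ be the $\mathbb C[[\xi]]$-span of $U_j$, $V_j$ and $H_j=p_j\partial_{p_j}-q_j\partial_{q_j}$. The $\mathfrak s_j$ are mutually commuting ideals of $\mathfrak g^{(0)}$. They have a complementary subalgebra $\mathfrak a$, spanned by the $\xi^kD_b$ with $b_{p_j}=b_{q_j}$. In $\mathfrak a$ we have
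$$[\xi D_a,\xi^kD_b]=\xi^{k+1}\big(k\sigma D_b-(b_u+b_v)D_a\big).$$
This map of $b$ is invertible for $k\ge2$. For $k=1$ it has kernel $\mathbb Ca$ and image $\{b_u+b_v=0\}$. The proof of Theorem 3(ii) thus reduces the $\mathfrak a$-part of $Y^{(0)}$ to a unique field $\xi D_a+c\xi^2u\partial_u$. It also shows that only multiples of this field commute with it in $\mathfrak a\cap\mathfrak n$.

Now fix $j$, drop it from the notation, and put $G=\alpha U+\beta V$ and $G'=\alpha U-\beta V$. From $[U,V]=-\xi H$, $[U,H]=2U$ and $[V,H]=-2V$ we get
$$[G,\xi^kG']=2\alpha\beta\,\xi^{k+1}H,\qquad [G,\xi^kH]=2\xi^kG',\qquad [G,\xi^kG]=0,$$
$$[\xi D_a,\xi^kG]=\xi^{k+1}\Big((k+\tfrac12)\sigma\,G+\tfrac12(a_u-a_v)\,G'\Big).\tag{9}$$
For $k=0,1,\dots$ we remove the terms $\xi^{k+1}H$, $\xi^{k+1}G$ and $\xi^{k+1}G'$, in this order. The generators are multiples of $\xi^kG'$, $\xi^kG$ and $\xi^{k+1}H$ respectively. No step alters the $\mathfrak a$-part or a term already treated, and we reach (8). It is unique because $Q$ is the term of degree one, and $a,c$ are invariants modulo the ideals.

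Finally, let $Z$ commute with (8). After subtracting a multiple of (8), we have $Z\in\bigoplus\mathfrak s_j$. The lowest term of its $j$th component commutes with $G$, so it is $t\xi^kG$ for some $t$ and $k$. By (9), the coefficient of $\xi^{k+1}G$ in the commutator is $t(k+\frac12)\sigma$. Hence $t=0$, and $Z=0$. ∎

**Proposition 6.** *For generic $(\alpha,\beta,a)$, all $c$ and all $d\ge1$, the commutator with the field* (8) *is injective on $\mathfrak g^{(d)}$. Its image is complementary to the admissible fields in $\mathfrak g^{(d)}$.*

*Proof.* Denote (8) by $Y^{(0)}$. The fields with $\varphi_u=\varphi_v=0$ form an invariant subspace of $\mathfrak g^{(d)}$. It suffices to prove the statement on this subspace and on the quotient. On the subspace, $\operatorname{ad}Y^{(0)}$ acts on the potentials by
$$\varphi_i\mapsto Y^{(0)}\varphi_i-a_{r_i}\xi\varphi_i,\qquad \psi_j\mapsto Y^{(0)}\psi_j,\qquad \chi_j\mapsto Y^{(0)}\chi_j-2a_{p_j}\xi\chi_j .$$
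On the quotient it acts by
$$\varphi_u\mapsto Y^{(0)}\varphi_u-(\varphi_u\partial_u+\varphi_v\partial_v)(Y^{(0)}u),$$
and likewise for $\varphi_v$.

Call the degree of a potential in $u,v$ its *level*. In both cases the operator has the form $Q+R_a+cR'$, and the three terms raise the level by 1, 2 and 4. Here $Q$ differentiates each potential, and $R_a$ is linear in $a$.

Let $a^*$ be zero on $u,v$ and one on the transverse coordinates. The potentials $\varphi_u,\varphi_v,\psi_j$ have weight $d$, the $\varphi_i$ have weight $d+1$, and the $\chi_j$ have weight $d+2$. The formulas above then show that $R_{a^*}$ is multiplication by $d\,\xi$.

The conditions on a potential involve only its eigenvalue under $X_A$ and its degrees in the pairs and in the $r_i$. Lemma 4 respects these gradings and the level, so it applies to each space of potentials.

Let $P_\ell$ be the finite dimensional space of tuples of potentials of level $\ell$, and $C_\ell$ its admissible part. Let $N_\ell\subset P_\ell$ consist of the tuples of polynomials in $u$, $v$, the $r_i$ and the functions $\beta_jvp_j^2-\alpha_juq_j^2$. These are annihilated by $Q$. Let $B_\ell\subset P_\ell$ be spanned by the monomials that are not products of $u$, $v$, the $r_i$ and the $vp_j^2$. If all $\beta_j\ne0$, then $P_\ell=B_\ell\oplus N_\ell$. Consider
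$$\Phi_\ell:B_{\ell-1}\oplus N_{\ell-2}\to P_\ell/C_\ell,\qquad (f,g)\mapsto Qf+R_ag.\tag{10}$$
In the natural bases, its matrix is polynomial in $\alpha,\beta,a$.

We claim that $\Phi_\ell$ is bijective for $a=a^*$ and $\alpha_j=\beta_j=\varepsilon^j$, when $\varepsilon\ne0$ is small. At these values $N$ is the part of $P$ lying in $K_s$. Since $QN=0$, we may replace $B$ by any other complement of $N$. Choose $\bigoplus_jB^j$, where $B^j$ is a graded complement of $K_j$ in $K_{j-1}$. On $B^j$ we have $Q_i=0$ for $i<j$, so $\varepsilon^{-j}Q\to Q_j$ there as $\varepsilon\to0$. After this rescaling, (10) tends to the map
$$(f_1,\dots,f_s,g)\mapsto\sum_jQ_jf_j+d\,\xi g \pmod{C_\ell},$$
which is bijective by Lemma 4. This proves the claim. Thus $\Phi_\ell$ is a square matrix whose determinant is a non-zero polynomial, and for generic $(\alpha,\beta,a)$ all the $\Phi_\ell$ are bijective.

Now write $Z=\sum_\ell(f_\ell+g_\ell)$ with $f_\ell\in B_\ell$ and $g_\ell\in N_\ell$. Modulo $C_\ell$, the part of level $\ell$ of $[Y^{(0)},Z]$ is $\Phi_\ell(f_{\ell-1},g_{\ell-2})$ plus terms depending on earlier $f$'s and $g$'s. So, for any $W$, the equation $[Y^{(0)},Z]\equiv W$ modulo admissible fields has exactly one solution, found level by level. ∎

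We can now state the main theorem.

**Theorem 7.** *Assume* (H), *and let $(\alpha,\beta,a)$ be generic. Then the system* (1) *is conjugate to exactly one field of the form*
$$X_A+\sum_{j=1}^s\big(\alpha_juq_j\partial_{p_j}+\beta_jvp_j\partial_{q_j}\big)+\xi D_a+c\,\xi^2u\partial_u+W,\tag{11}$$
*where $a_{p_j}=a_{q_j}$ and $W\in\prod_{d\ge1}\mathfrak g^{(d)}$ is admissible. The transformation is unique up to the flow of the nonlinear part of* (11).

*Two such systems are equivalent under an arbitrary invertible formal transformation if and only if their forms* (11) *differ by a scaling of the coordinates.*

*Proof.* The fields of positive weight form an ideal of $\mathfrak n$. Hence $Y^{(0)}$ is transformed only by the weight zero part of a generator, and Proposition 5 brings it to (8). A generator $Z\in\mathfrak g^{(d)}$, $d\geq1$, then changes $Y^{(d)}$ by $-[Y^{(0)},Z]$ and leaves the lower weights alone. By Proposition 6, we can make $Y^{(1)},Y^{(2)},\dots$ admissible in turn. The process converges formally, since the elements of $\mathfrak g^{(d)}$ have degree at least $d-1$.

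Let $Y'=e^{\operatorname{ad}Z}Y$, where $X_A+Y$ and $X_A+Y'$ are both of the form (11). Propositions 1 and 5 give $Y'^{(0)}=Y^{(0)}$ and $Z^{(0)}=tY^{(0)}$. After composition with $e^{-t\operatorname{ad}Y}$, we have $Z^{(0)}=0$. If $Z\ne0$, its part of lowest weight satisfies
$$[Y^{(0)},Z^{(d)}]=Y^{(d)}-Y'^{(d)}.$$
The right side is admissible, which contradicts Proposition 6. This proves both uniqueness statements.

The linear part of an arbitrary equivalence commutes with $A$, so it is diagonal. A diagonal map multiplies each monomial of each potential by a constant, and hence preserves the form (11). The last statement now follows from uniqueness. ∎

Let us illustrate the theorem with the 1:2 resonance, where $(u,v,p,q)$ have eigenvalues $(2i,-2i,i,-i)$. Put $\eta=pq$ and $\zeta=vp^2$. The admissible resonant monomials are those free of $u$, with two exceptions: $u\zeta^e$ is admissible in $\varphi_u$, and $v\eta\zeta^e$ is not admissible in $\varphi_v$. So (11) becomes
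$$\begin{aligned}
\dot u&=2iu+a_u\xi u+c\,\xi^2u+uf_1(\zeta)+p^2f_2(\eta,\zeta),\\
\dot v&=-2iv+a_v\xi v+vf_3(\zeta)+q^2f_4(\eta,\zeta),\\
\dot p&=ip+\alpha uq+a_p\xi p+p\,\psi+\partial\chi/\partial q,\\
\dot q&=-iq+\beta vp+a_p\xi q+q\,\psi-\partial\chi/\partial p .
\end{aligned}\tag{12}$$
Here $\psi$ and $\chi$ are series in $\eta,\zeta$. The series $f_1,f_3,\psi$ vanish at the origin, and $\chi$ has order at least two. The Poincaré–Dulac form involves three independent invariant functions, whereas (12) involves series in only two.

**Remarks.** a) Every choice of $c$ and of an admissible $W$ occurs, so no term of (11) can be removed in general. Each coefficient depends on finitely many coefficients of $F$, possibly of higher degree than its own.

b) Theorems 3(ii) and 7 also classify real systems. If two real systems have the same complex normal form, the conjugacies between them form a complex line, parametrized by the time $t$ of the flow. Complex conjugation acts on this line as an involution $t\mapsto\bar t+t_0$. Its fixed point $t_0/2$ is a real conjugacy.

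c) A real matrix with distinct eigenvalues on the imaginary axis either satisfies (H) or has the eigenvalue zero. It is covered by Theorem 7 in the first case and by Theorem 3(ii) in the second. For some other linear parts we obtain only the reduction of Theorem 3(i), without generic uniqueness. Examples are the eigenvalues $(1,-1,2)$, and repeated frequencies combined with three-wave resonances.

## 6.

We finally return to the method of multiple scales. With $t_k=\varepsilon^kt$, the procedure of [1] leads to the equations $\partial y/\partial t_k=Y_k(y)$, where $X_A+\sum Y_k$ is a Poincaré–Dulac form. It was observed there that these flows need not commute. However, resonant polynomials may be added to the corrections at every order, and this replaces $Y$ by $e^{\operatorname{ad}Z}Y$. One may therefore ask whether some choice restores compatibility. We say that (1) *admits the scales* $t_0,\dots,t_n$ if it has a Poincaré–Dulac form in which $Y_1,\dots,Y_n$ commute with each other.

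**Theorem 8.** (i) *In the case of Theorem* 3(ii), *the system admits $t_0,\dots,t_n$ if and only if its unique normal form has no term of degree $k$ with $\kappa<k\le n$.*

(ii) *If* (H) *holds and $\mathfrak g_1\ne0$, a generic system does not admit even $t_0,t_1,t_2$.*

*Proof.* (i) The condition is clearly sufficient. Conversely, every Poincaré–Dulac form of the system begins with the same $Y_\kappa$. If $[Y_\kappa,Y_k]=0$ with $k>\kappa$, then $T_kY_k=0$, and so $Y_k=0$. If this holds for all $\kappa<k\le n$, the reduction to (3) changes nothing through degree $n$.

(ii) Take any Poincaré–Dulac form, and first let $s\ge1$. Write $Y_2^{(0)}=\xi D_b$, so that $b_u+b_v=\sigma$. The weight zero part of $[Y_2,Y_1]$ is
$$\xi\sum_j\big(\alpha_j(b_u+b_{q_j}-b_{p_j})U_j+\beta_j(b_v+b_{p_j}-b_{q_j})V_j\big).$$
For each $j$ the two inner brackets add up to $\sigma\neq0$, so this field is not zero.

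If $s=0$, then $Y_1$ has no part of weight zero, and generically $Y_1\ne0$. Let $Y_1^{(d)}$ be its part of lowest weight. The part of weight $d$ of $[Y_2,Y_1]$ is $[\xi D_a,Y_1^{(d)}]$. This is non-zero by Proposition 6 with $c=0$. ∎

Thus, in case (i), the coefficients of the unique normal form beyond its leading nonlinear term are exactly the obstructions to multiple scales. For a single oscillator in (4), the only obstruction is $c$. When $c=0$ all scales are admitted, although the symmetry algebra is not commutative. For two or more oscillators there are infinitely many independent obstructions.
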